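\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The Kuramoto model at low regularity]{Landau damping and bifurcation
for the Kuramoto model at low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the mean-field Kuramoto model, nonlinear damping near a linearly stable
incoherent state is known when the velocity distribution and the perturbation
belong to $\W^{n,1}$ with $n>1$. We find the optimal exponent for each of them.
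Damping holds for every velocity distribution in $\W^{1,1}$, or merely of
bounded variation, and every perturbation that is small in $L^1$. It fails for a
bounded, linearly stable distribution lying in $\W^{n,1}$ for all $n<1$. The
proof writes the full nonlinear response of the oscillators as a function of a
skew-adjoint operator. The same formula gives an amplitude equation at a simple
instability of a non-analytic distribution. For even unimodal distributions and
couplings slightly above the critical one, we deduce that an open and dense set
of initial densities converges to the circle of partially locked states.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The mean-field Kuramoto model \cite{Ku,St} describes a population of oscillators
by a probability density $f(t,\theta,\omega)$ on $\Gamma=\T\times\R$ solving
\begin{equation}\label{eq:kuramoto}
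  \partial_t f+\partial_\theta\bigl[\bigl(\omega+K\Im(\eta(t)e^{-i\theta})\bigr)f\bigr]=0,
  \qquad \eta(t)=\int_\Gamma e^{i\theta}f\dd\theta\dd\omega .
\end{equation}
Here $K>0$ is the coupling and $\eta$ the order parameter. The marginal
$g(\omega)$, called the velocity distribution, is conserved, and
$f_{hom}=g/(2\pi)$ is the incoherent state.

Perturbations of $f_{hom}$ can only decay by phase mixing, as in Landau damping
\cite{SMM}, and the nonlinear theory has relied on smoothness in $\omega$.
Chiba \cite{Ch} treated Gaussian and rational $g$. Benedetto, Caglioti and
Montemagno \cite{BCM} treated analytic data at small coupling, and Fernandez,
G\'erard-Varet and Giacomin \cite{FGG} perturbations of class $C^4$. Our starting
point is the work of Dietert \cite{D16}. His Theorem~5 derives nonlinear from
linear stability when the Fourier transforms of $g$ and of the perturbation decay
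with an exponent $b>1$, the perturbation being small in the corresponding norm.
The condition $b>1$, which makes $\eta$ integrable in time, remains in the review
\cite{DF}. The energy estimate of \cite[Theorem~1]{D16} accepts rough data, but
only for $K<2/\|\hat g\|_{L^1(\R^+)}$, which in general is not the whole range of
linear stability.

We show that the perturbation needs no regularity at all, and that for $g$ the
threshold in the scale $\W^{n,1}$ is exactly $n=1$, endpoint included. The
obstruction below the threshold is an oscillating discontinuity of $g$. If $g$
has one-sided limits, then any $n>0$ is enough.

At the onset of instability, the center manifold reductions of \cite{Ch} and
\cite[Theorem~7]{D16} concern analytic $g$ and small analytic perturbations.
Partially locked states are known to be locally stable in analytic and Sobolev
classes \cite{DFG,D17}. Convergence from large data is known for compactly
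supported $g$ at strong coupling \cite{MP}, while the general global question
\cite{St,MS} is open. We obtain an amplitude equation for H\"older continuous $g$
which are $C^2$ near the critical frequency. For even unimodal $g$ it settles the
global question in an interval of couplings above the critical one.

\subsection{Strategy and detailed results}
Let $X_g$ be the set of probability densities on $\Gamma$ with marginal $g$,
with the $L^1$ distance. Weak convergence always refers to probability measures.
As in \cite{D16} we put $\hat g(\xi)=\int e^{i\xi\omega}g\dd\omega$ and
$u_{in}(l,\xi)=\int_\Gamma e^{il\theta+i\xi\omega}f_{in}$, and we let
\[
  I_b=\sum_{l\ge1}\frac1l\int_0^\infty|u_{in}(l,\xi)|^2(1+\xi)^{2b}\dd\xi\in[0,\infty].
\]
The linearised equation is governed by
\begin{equation}\label{eq:G}
  G(z)=\frac12\int_0^\infty\hat g(\xi)e^{-z\xi}\dd\xi
      =\frac12\int_\R\frac{g(\omega)}{z-i\omega}\dd\omega,\qquad \Re z>0,
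\end{equation}
and linear stability is the Penrose condition
\begin{equation}\label{eq:penrose}
  \inf_{\Re z>0}|1-KG(z)|>0 .
\end{equation}
For integrable $\hat g$ this is the condition of \cite[Theorem~3]{D16}.

\begin{definition}
A probability density $g$ is \emph{admissible} if it has finite one-sided limits
at every point, tends to $0$ at infinity, and satisfies
$\|g(\cdot+h)-g\|_{L^1}\le C|h|^n$ for some $n\in(0,1)$ and all $h\in\R$.
\end{definition}

Admissible densities are bounded. Every density of bounded variation is
admissible, and so is every H\"older continuous density with a finite moment of
some positive order. H\"older continuity is always meant uniformly on $\R$, with
an arbitrary positive exponent. Our main result is the following.

\begin{thm}\label{thm:stability}
Let $g$ be admissible and assume \eqref{eq:penrose}. For every $\epsilon>0$ there
is $\delta>0$ such that all $f_{in}\in X_g$ with
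$\|f_{in}-f_{hom}\|_{L^1}\le\delta$ satisfy
\[
  \sup_{t\ge0}|\eta(t)|\le\epsilon,\qquad \eta(t)\to0,\qquad
  f(t)\rightharpoonup f_{hom}\quad\text{as }t\to\infty .
\]
If in addition $(1+\xi)^b\hat g\in L^1(\R^+)$ for some $b\ge0$, then for small
enough $\delta$
\begin{equation}\label{eq:rate}
  \int_0^\infty|\eta(t)|^2(1+t)^{2b}\dd t\le C\,I_b,\qquad C=C(g,K,b).
\end{equation}
\end{thm}

No smallness of $I_b$ is needed in \eqref{eq:rate}. The next result shows that
the exponent $n=1$ is optimal and that the hypothesis on one-sided limits cannot
be dropped even at a single point.

\begin{thm}\label{thm:counter}
There are $K>0$ and an even bounded probability density $g$, smooth on
$\R\setminus\{0\}$ and in $\W^{n,1}$ for every $n<1$, with the following
properties. Condition \eqref{eq:penrose} holds, and every neighbourhood of
$f_{hom}$ in $X_g$ contains initial data whose order parameter is a non-zero
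constant for $t\ge0$.
\end{thm}

To explain the proof, regard the mean field $q=K\eta$ as given. If the equation
for the $l$th spatial mode is divided by $l$, then $\omega$ becomes the spectral
parameter of an operator acting on functions of $t$ and $l$,
\[
  (L_qv)_l=\tfrac1l\,\partial_tv_l+\tfrac12\bigl(\bar q\,v_{l+1}-q\,v_{l-1}\bigr),
  \qquad l\ge1,\quad v_0=0 .
\]
The skew-Hermitian form of the interaction, observed in \cite{D16}, makes $L_q$
skew-adjoint. The order parameter created by $q$ is the first component of
$G(L_q)(q,0,0,\dots)$, and linearising amounts to replacing $L_q$ by $L_0$. These
operators differ by at most $\|q\|_\infty$, so integrability of $q$ is not needed.

A constant field $p\in\C$ creates the state
$\varrho_p=\PP_{\beta_p(\omega)}(\mathrm d\theta)\,g(\omega)\dd\omega$, where
\[
  \beta_p(\omega)=\frac{p}{\lambda+\sqrt{\lambda^2+|p|^2}},\qquad\lambda=-i\omega .
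\]
We use the principal root for $\Im\omega>0$ and boundary values for real
$\omega$. For $|w|\le1$, $\PP_w$ is the probability measure on $\T$ with moments
$\int e^{il\theta}\dd\PP_w=w^l$, $l\ge1$. The order parameter of $\varrho_p$ is
$S(p)=\int g\beta_p\dd\omega$, and $\varrho_p$ is a partially locked state when
$S(p)=p/K\ne0$. With $\varsigma(\mathrm dx)=\frac2\pi\sqrt{1-x^2}\dd x$ on $[-1,1]$ we
have $\beta_p=\frac p2\int(\lambda+i|p|x)^{-1}\varsigma(\mathrm dx)$. For bounded $G$
this gives
\begin{equation}\label{eq:S}
  S(p)=p\int G(i|p|x)\,\varsigma(\mathrm dx).
\end{equation}

Near a simple instability, $S$ also determines the dynamics. We use a rotating
frame in which the critical frequency is $0$.

\begin{thm}\label{thm:amplitude}
Let $g$ be admissible, H\"older continuous, and $C^2$ near $0$. Assume that $z=0$
is the only zero of $1-K_cG$ in $\Re z\ge0$, and that $c_1:=-G'(0)\neq0$. For
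every $\epsilon>0$ there are $\delta,C>0$ with the following property. If
$|K-K_c|\le\delta$ and a solution satisfies $K|\eta|\le\delta$ on $[0,T]$, then
$p(t)=K\int_0^te^{s-t}\eta(s)\dd s$ satisfies
\[
  \Bigl\|c_1\dot p-S(p)+\frac pK\Bigr\|_{L^2(0,T)}
  \le\epsilon\,\|\dot p\|_{L^2(0,T)}+C\sqrt{I_0}.
\]
\end{thm}

The constants do not depend on $T$. For the Gaussian, expanding
$c_1\dot p=S(p)-p/K$ gives the reduced equation of \cite[Section~7.1]{D16}.
The error is small relative to $\dot p$, which is enough to determine the limit of
a solution.

\begin{thm}\label{thm:global}
Let $g$ be even, non-increasing on $\R^+$, H\"older continuous, and $C^2$ near
$0$, with $g(\omega)<g(0)$ for $\omega\ne0$. Put $K_c=2/(\pi g(0))$, and for
$K>K_c$ let $a_K$ be the unique positive solution of $S(a)=a/K$. There is
$K_1>K_c$ such that, for $K_c<K\le K_1$ and every $f_{in}\in X_g$, either
\begin{enumerate}
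\item $\eta(t)\to0$ and $f(t)\rightharpoonup f_{hom}$, or
\item $|\eta(t)|\to a_K/K$ and $f(t)$ converges weakly to the circle
  $\{\varrho_p:|p|=a_K\}$.
\end{enumerate}
The data satisfying \textup{(2)} form an open and dense subset of $X_g$.
\end{thm}

The value $K_1$ comes from a compactness argument. We do not prove that one can
take $K_1=\infty$, and we make no claim about the phase of $\eta$. Also, unlike
\cite[Theorem~7]{D16}, Theorem~\ref{thm:amplitude} is limited to one critical
eigenvalue.

Section~\ref{sec:field} studies oscillators in a given field and
Section~\ref{sec:operator} introduces $L_q$. Theorems~\ref{thm:stability} and
\ref{thm:counter} are proved in Sections~\ref{sec:stability} and
\ref{sec:counter}, and the bifurcation results in Section~\ref{sec:bifurcation}.

\section{Oscillators in a given mean field}\label{sec:field}

Equation \eqref{eq:kuramoto} has a unique solution for all real times, obtained by
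transporting $f_{in}$ along the characteristics \cite{La}. On bounded time
intervals it depends continuously on $f_{in}\in X_g$: by Gronwall's inequality the
order parameters converge uniformly, and hence the characteristics converge in
$C^1(\T)$. Outside Section~\ref{sec:counter}, $g$ is admissible with exponent $n$.
Its Poisson extension $g_y$ to height $y$ then satisfies
\begin{equation}\label{eq:poisson}
  \|g-g_y\|_{L^1}+\|g-g_y\|_{L^2}^2\le Cy^n .
\end{equation}

We use the M\"obius form of the characteristics \cite{MMS} and the continuation in
$\omega$ of Ott and Antonsen \cite{OA1,OA2}. For $q\in L^\infty(\R)$ and
$y=\Im\omega\ge0$, let $\Phi^q_{t,s}(\omega,\cdot)$, $t\ge s$, be the flow of
\begin{equation}\label{eq:riccati}
  \dot w=i\omega w+\tfrac12(q-\bar qw^2).
\end{equation}
Since $\partial_t|w|^2=-2y|w|^2+\Re(\bar qw)(1-|w|^2)$, it preserves the closed
unit disc. If $|q|\le a$, it also preserves the disc $|w|\le a/(a+y)$. It is
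holomorphic in $(\omega,w)$, and for real $\omega$ and $q=K\eta$ it moves
$w=e^{i\theta}$ along the characteristics of \eqref{eq:kuramoto}. For two solutions
in the open disc, the logarithmic derivative of
$|w-w'|^2(1-|w|^2)^{-1}(1-|w'|^2)^{-1}$ is at most $-2y$. Hence
\begin{equation}\label{eq:contraction}
  |\Phi^q_{t,s}(\omega,w)-\Phi^q_{t,s}(\omega,0)|\le e^{-y(t-s)}\frac{|w|}{\sqrt{1-|w|^2}} .
\end{equation}
For $y>0$ the limit $Z^q(t,\omega)=\lim_{s\to-\infty}\Phi^q_{t,s}(\omega,0)$
therefore exists and solves \eqref{eq:riccati}. It is holomorphic in $\omega$, and
\begin{equation}\label{eq:Z}
  |Z^q(t,\omega)|\le\frac a{a+y},\qquad
  |Z^q(t,\omega)-\Phi^q_{t,s}(\omega,0)|\le e^{-y(t-s)}\sqrt{a/y}.
\end{equation}
Its boundary values satisfy $Z^q(t,\omega)=\Phi^q_{t,s}(\omega,Z^q(s,\omega))$ for
almost every real $\omega$. If $q\equiv p$, then $Z^q=\beta_p$. We define the
response to $q$ and its regularisation by
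\[
  E[q](t)=\int gZ^q(t,\omega)\dd\omega,\qquad
  E_y[q](t)=\int gZ^q(t,\omega+iy)\dd\omega=\int g_yZ^q(t,\omega)\dd\omega .
\]
Both depend only on the values of $q$ before time $t$.

To a solution of \eqref{eq:kuramoto} we associate $q=K\eta\one_{t\ge0}$. By the
mean value property in $w$, for $t\ge0$,
\begin{equation}\label{eq:forcing}
  \eta=E[q]+F,\qquad
  F(t)=\int_\Gamma\Phi^q_{t,0}(\omega,e^{i\theta})\,(f_{in}-f_{hom}).
\end{equation}
A bounded continuous function with $q=KE[q]$ on all of $\R$ is called a
\emph{complete orbit}. The next lemma expresses the attraction to the
Ott--Antonsen manifold, see \cite{OA2} and \cite[Section~4]{DF}, in a form that needs
no regularity.

\begin{lemma}\label{lem:compact}
Let $f^k_{in}\to f_{in}$ in $X_g$, with solutions $f^k$ and fields $q_k$, and let
$t_k\to\infty$. Along a subsequence, $q_k(t_k+\cdot)$ converges locally uniformly
to a complete orbit $q$, and
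$f^k(t_k)\rightharpoonup\PP_{Z^q(0,\omega)}\,g\dd\omega$. Likewise, complete orbits
for couplings $K_k\to K$ have a subsequence converging locally uniformly to a
complete orbit for $K$.
\end{lemma}
\begin{proof}
In both cases $|q|\le K$, so that $|\dot w|\le|\omega|+K$ in \eqref{eq:riccati}.
The fields thus have the modulus of continuity
$h\mapsto K\int g\min(2,(|\omega|+K)h)\dd\omega$, and the Arzel\`a--Ascoli theorem
gives a limit $q$. By \eqref{eq:contraction} and \eqref{eq:Z}, for $l\ge1$,
\[
  \Phi^{q_k}_{t_k+t,0}(\omega,w)^l\to Z^q(t,\omega)^l\qquad(\Im\omega>0,\ |w|<1).
\]
These functions are holomorphic and bounded by $1$, and products of Poisson
kernels span a dense subspace of $L^1(\Gamma)$. Hence the boundary values converge
weakly-$*$ in $L^\infty(\Gamma)$. Testing against $e^{i\xi\omega}f^k_{in}$ gives the
convergence of all Fourier coefficients of $f^k(t_k+t)$. The case $l=1$, $\xi=0$ is
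the equation $q=KE[q]$. For complete orbits apply the same argument to $Z^{q_k}$.
\end{proof}

The following estimate is the energy inequality of \cite{D16,D17}. We give a proof
in the class that we need.

\begin{lemma}\label{lem:energy}
Let $h$ be the difference of two probability measures on $\Gamma$ with marginal
$g$, let $q\in L^\infty(\R)$, and put
$v_l(t,\xi)=\int e^{i\xi\omega}\Phi^q_{t,s}(\omega,e^{i\theta})^l\dd h$. Then for
$R\ge0$
\[
  \int_{s+R}^\infty|v_1(t,0)|^2\dd t\le\sum_{l\ge1}\frac1l\int_R^\infty|v_l(s,\xi)|^2\dd\xi .
\]
\end{lemma}
\begin{proof}
Each $v_l(t,\cdot)$ is the Fourier transform of a function bounded by $2g$, so it
is bounded in $L^2$ uniformly in $l$ and $t$. We have $v_0=0$ and
$\partial_tv_l=l\partial_\xi v_l+\frac l2(qv_{l-1}-\bar qv_{l+1})$. Put
$x(t)=(s+R-t)_+$, $e_l=\int_x^\infty|v_l|^2\dd\xi$ and
$j_l=\Re\int_x^\infty qv_{l-1}\bar v_l\dd\xi$. Then
\[
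  l^{-1}\dot e_l=-(1+\dot x/l)\,|v_l(t,x)|^2+j_l-j_{l+1}.
\]
This is a direct computation when $h$ is truncated in $\omega$, and its integrated
form passes to the limit. Multiply by $l^{-\gamma}$, $0<\gamma<1$, and sum by parts.
The $j_l$ are bounded, $j_1=0$, and $2|j_l|\le\|q\|_\infty(e_{l-1}+e_l)$. Therefore
$J_\gamma=\sum l^{-1-\gamma}e_l$ satisfies
\[
  \dot J_\gamma+\one_{t>s+R}\,|v_1(t,0)|^2\le C\gamma\|q\|_\infty J_\gamma .
\]
Apply Gronwall's inequality on a bounded interval and let $\gamma\to0$.
\end{proof}

Write $q^s=q\one_{[s,\infty)}$. The influence of the field before time $s$ is
\[
  M^s(t)=E[q](t)-E[q^s](t),\qquad t\ge s .
\]

\begin{lemma}\label{lem:memory}
Let $\kappa=n/4$. For all $s\in\R$ and $R\ge0$,
\begin{align}
  \int_{s+R}^\infty|M^s|^2\dd t&\le C(1+R)^{-\kappa},\label{eq:tail}\\
  \sup_{t\ge s}|M^s(t)|&\le C(1+R)^{-\kappa}+\int_{s-R}^s|q|\dd t,\label{eq:quiet}
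\end{align}
where $C$ depends only on $g$ and on an upper bound for $\|q\|_\infty$.
\end{lemma}
\begin{proof}
Let $Z=Z^q(s,\cdot)$ and take $h=(\PP_Z-\PP_0)\,g\dd\omega$ in
Lemma~\ref{lem:energy}. Then $v_1(t,0)=M^s(t)$, and $v_l(s,\cdot)$ is the Fourier
transform of $gZ^l$. Put $y=(l+R)^{-1/2}$ and split $g=g_<+g_>$ by cutting $\hat g$
at $|\xi|=1/y$. By \eqref{eq:poisson}, $\|g_>Z^l\|_{L^2}\le Cy^{n/2}$. The function
$g_<$ is entire with $\|g_<(\cdot+iy')\|_{L^2}\le e\|g\|_{L^2}$ for $0\le y'\le y$.
Moving the contour to $\Im\omega=y$ and using \eqref{eq:Z}, we find that the
transform of $g_<Z^l$ has norm at most $Ce^{-yR}e^{-cyl}$ in $L^2(R,\infty)$. The left
side of \eqref{eq:tail} is thus at most $C\sum_ll^{-1}(l+R)^{-n/2}$, which proves
\eqref{eq:tail}.

By \eqref{eq:poisson} and \eqref{eq:Z} with $y=(1+t-s)^{-1/2}$ we have
$|M^s(t)|\le C(1+t-s)^{-n/2}$. Now write $M^s=M^{s-R}+E[q^{s-R}]-E[q^s]$. The point
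$w=\Phi^q_{s,s-R}(\omega,0)$ satisfies $|w|\le\frac12\int_{s-R}^s|q|$, and
$|\Phi^q_{t,s}(\omega,w)-\Phi^q_{t,s}(\omega,0)|\le2|w|$ by the Schwarz lemma. This
gives \eqref{eq:quiet}.
\end{proof}

\section{The response as a function of an operator}\label{sec:operator}

Let $\HH=L^2(\R;\ell^2(\N))$, where $\N=\{1,2,\dots\}$, and let $\mathbf e$ be the
first basis vector of $\ell^2(\N)$. With $v_0=0$, define
\[
  (Av)_l=l^{-1}\dot v_l,\qquad (B_qv)_l=\tfrac12(\bar qv_{l+1}-qv_{l-1}),\qquad L_q=A+B_q .
\]
The operator $A$ is skew-adjoint on its maximal domain. For each $t$, $B_q$ is
skew-adjoint on $\ell^2$ with norm at most $|q(t)|$. So $L_q$ is skew-adjoint, and
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
  \|e^{-\xi L_q}-e^{-\xi A}\|\le\min(2,|\xi|\,\|q\|_\infty).
\end{equation}
Approximation by Schwartz functions then shows that, for $\varphi\in C_0(i\R)$,
\begin{equation}\label{eq:continuity}
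  \sup_{\|q\|_\infty\le a}\|\varphi(L_q)-\varphi(A)\|\to0\qquad\text{as }a\to0 .
\end{equation}
The operator $\varphi(A)$ is diagonal in $l$ and acts on the first component as
$\varphi(\partial_t)$. If $\varphi$ is bounded and holomorphic in $\Re z>0$, then
$\varphi(\partial_t)$ is causal, and so acts on each $L^2(-\infty,t)$ with norm at
most $\sup|\varphi|$.

Let $\Re\lambda>0$. Suppose that $|v_l(t)|\le C\gamma^l$ with $\gamma<1$, and that
$(L_q+\lambda)v=h\in\HH$ holds componentwise. Then
\begin{equation}\label{eq:balance}
  \frac12\frac{\mathrm d}{\mathrm dt}\sum_l\frac{|v_l|^2}l+\Re\lambda\,\|v\|_{\ell^2}^2
  =\Re\,(h,v)_{\ell^2}.
\end{equation}
The first sum is bounded in $t$. Hence $v\in\HH$, and $v=(L_q+\lambda)^{-1}h$.

\begin{lemma}\label{lem:response}
Let $q\in L^\infty(\R)$ have compact support. For $y>0$ and $t\in\R$,
\begin{gather}
  E_y[q]=\bigl[G(L_q+y)\,q\mathbf e\bigr]_1,\label{eq:response}\\
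  |E[q](t)|+y^{-n/2}\bigl|E[q](t)-E_y[q](t)\bigr|\le C\|q\|_{L^2(-\infty,t)} .\label{eq:plancherel}
\end{gather}
\end{lemma}
\begin{proof}
For $\Im\omega>0$ put $\lambda=-i\omega$ and $\zeta=(Z^q(\cdot,\omega)^l)_{l\ge1}$.
Equation \eqref{eq:riccati} says that
\begin{equation}\label{eq:resolvent}
  (L_q+\lambda)\zeta=\tfrac12q\mathbf e .
\end{equation}
By \eqref{eq:Z} and the remark above, $\zeta=\frac12(L_q+\lambda)^{-1}q\mathbf e$.
Integration against $g$ along $\Im\omega=y$ gives \eqref{eq:response}.

For \eqref{eq:plancherel} we may assume that $q$ vanishes after time $t$.
Integrating \eqref{eq:balance} up to $t$ gives
$|Z^q(t,\omega)|^2\le\frac12\Re\langle(L_q+\lambda)^{-1}q\mathbf e,q\mathbf e\rangle$.
By the spectral theorem, the integral of the right side along $\Im\omega=y$ equals
$\frac\pi2\|q\|_{L^2}^2$. Thus $\|Z^q(t,\cdot)\|_{L^2(\R)}^2\le\frac\pi2\|q\|^2_{L^2}$,
which is a weak form of the nonlinear Plancherel identity \cite{TT}. Now use the
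Cauchy--Schwarz inequality and \eqref{eq:poisson}.
\end{proof}

\section{Nonlinear stability}\label{sec:stability}

Assume \eqref{eq:penrose} and put $D=1-KG$. At a jump of $g$ the function $G$ is
unbounded, so \eqref{eq:continuity} does not apply to it. We use instead a causal
multiplier that makes $D$ positive, a device from the theory of absolute stability
\cite{ZF}.

\begin{lemma}\label{lem:multiplier}
There is $\alpha>0$ such that, for every $N\ge2$ and all sufficiently small $r>0$,
there is a function $m(z)=1+\int_0^\infty k(\xi)e^{-z\xi}\dd\xi$ with
\[
  1+\int_0^\infty(1+\xi)|k(\xi)|\dd\xi\le r^{-\alpha},\qquad
  \Re\bigl[m(ix)D(r^N+ix)\bigr]\ge r^\alpha\quad(x\in\R).
\]
\end{lemma}
\begin{proof}
Let $d=\inf|D|\in(0,1]$. We have $\Re D(y+ix)=1-\frac{\pi K}2g_y(x)$, which tends to
$1$ at infinity. Let $\psi$ be the continuous argument of $D$ in $\Re z>0$ with
$|\psi|<\pi/2$ near infinity. Say that $\vartheta\in\R$ is \emph{good} at $z$ if
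\[
  |\psi(z)-\vartheta|<\pi/2\quad\text{and}\quad\Re(e^{-i\vartheta}D(z))\ge d/4 .
\]
The good angles at a point form an interval. A connected set has a common good
angle if $|\Re D|\ge d/4$ throughout it, or $|\Im D|\ge d/4$ throughout it. One of
these holds whenever $\Re D$ oscillates by at most $d/4$ on the set.

As $g$ has one-sided limits and vanishes at infinity, there are finitely many
points $x_j$ such that $\frac{\pi K}2g$ oscillates by at most $d/8$ on each
complementary interval $U$. For a small fixed $c>0$, $\Re D$ oscillates by at most
$d/4$ on the connected set
\[
  \{y+ix:\ x\in U,\ 0<y<c\operatorname{dist}(x,\partial U)\}.
\]
This set thus has a common good angle $\vartheta_U$. For the two unbounded
intervals we can take $\vartheta_U=0$.

Let $y=r^N$. We claim that for small $r$ each segment $\{y+ix:|x-x_j|\le2r\}$ has
a common good angle $\vartheta_j$. If $g$ has no jump at $x_j$, the oscillation of
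$\Re D$ on the segment tends to $0$. If it has a jump $J\ne0$, then uniformly on the
segment
\begin{align*}
  2\Im G(y+ix)&=\int_0^\infty\frac{\bigl(g(x+h)-g(x-h)\bigr)h}{y^2+h^2}\dd h\\
  &=J\log\frac1{\max(y,|x-x_j|)}+o\Bigl(\log\frac1y\Bigr).
\end{align*}
Since $\log(1/y)=N\log(1/r)$, the modulus tends to infinity as $r\to0$. This proves
the claim. Each segment meets the neighbouring sets, so the $\vartheta_j$ are
bounded independently of $r$ and $N$.

Interpolate between these angles on $r\le|x-x_j|\le2r$. This gives a smooth
function $\vartheta(x)$, good at $y+ix$, supported in a fixed interval and with
$|\vartheta^{(i)}|\le Cr^{-i}$ for $i\le2$. Put
\[
  \chi(z)=\frac i\pi\int\frac{\vartheta(\omega)}{z-i\omega}\dd\omega,\qquad m=e^{-\chi}.
\]
On the imaginary axis $\Im\chi=\vartheta$, while $\Re\chi$ is a Hilbert transform of
$\vartheta$. So $|\chi|\le C\log(1/r)$, and $\chi$ has norm at most $Cr^{-2}$ in
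$\W^{2,2}(i\R)$. It follows that $|m|\ge r^C$, and that $m-1$ belongs to the Hardy
space $H^2$ and has norm at most $r^{-C}$ in $\W^{2,2}(i\R)$. Here $C$ does not depend
on $N$. The Paley--Wiener theorem gives $k$, with
$\|(1+\xi)^2k\|_{L^2}\le Cr^{-C}$, and both assertions follow.
\end{proof}

From now on we fix $N$ with $Nn\kappa^2\ge64(2\alpha+1)$. For small $a>0$ define
$r$, $y$ and $T$ by
\[
  a=r^{2\alpha+1},\qquad y=r^N,\qquad T=y^{-n/2}.
\]
Then $y^{n/4}\le a$ and $T^{-\kappa^2/8}\le a^4$.

\begin{lemma}\label{lem:window}
Let $a$ be small enough. If $|q|\le a$ and $q$ is supported in an interval $[s,t]$
with $t-s\le T$, then
$\|q\|_{L^2}\le(Ka)^{-1}\|q-KE[q]\|_{L^2(s,t)}$.
\end{lemma}
\begin{proof}
Put $v=D(L_q+y)q\mathbf e$. Since $g$ is bounded and integrable,
$|D(y+ix)|\le C\log(1/y)$, and so $\|v\|\le C\log(1/y)\|q\|_{L^2}$. By the spectral
theorem, Lemma~\ref{lem:multiplier} and \eqref{eq:duhamel},
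\[
  r^\alpha\|q\|_{L^2}^2\le\Re\langle m(L_q)v,q\mathbf e\rangle
  \le|\langle m(A)v,q\mathbf e\rangle|+Car^{-\alpha}\log(1/y)\|q\|_{L^2}^2 .
\]
By \eqref{eq:response}, $v_1=q-KE_y[q]$, which vanishes before time $s$. Causality
and \eqref{eq:plancherel} give
\[
  |\langle m(A)v,q\mathbf e\rangle|\le r^{-\alpha}\|q\|_{L^2}
  \Bigl(\|q-KE[q]\|_{L^2(s,t)}+C\sqrt T\,y^{n/2}\|q\|_{L^2}\Bigr).
\]
As $\sqrt Ty^{n/2}\le a$, the two error terms are at most
$Cr^{\alpha+1}\log(1/r)\|q\|_{L^2}^2$ and can be absorbed. We obtain the estimate
with the constant $2r^{-2\alpha}=2r/a\le(Ka)^{-1}$.
\end{proof}

The factor $1/a$ is harmless, because $T$ is a very high power of $1/a$.

\begin{lemma}\label{lem:liouville}
There is $a_0>0$ such that a complete orbit with $|q|\le a_0$ on $(-\infty,0]$
vanishes on $(-\infty,0]$.
\end{lemma}
\begin{proof}
Suppose that $a=\sup_{t\le0}|q(t)|$ is positive and small, and fix $t\le0$. For
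$s\in[t-T,t]$ we have $q-KE[q^s]=KM^s$ on $[s,t]$. Lemma~\ref{lem:window}, applied to
$q\one_{[s,t]}$, gives
\begin{equation}\label{eq:restart}
  \|q\|_{L^2(s,t)}\le a^{-1}\|M^s\|_{L^2(s,\infty)} .
\end{equation}
Taking $s=t-T$ and using \eqref{eq:tail}, we get $\int_{t-T}^t|q|\le C\sqrt T/a$.
So $[t-T,t]$ contains an interval $[s-T^{1/4},s]$ on which the integral of $|q|$ is
at most $CT^{-1/4}/a$. For this new $s$, \eqref{eq:quiet} gives
$\sup|M^s|\le CT^{-\kappa/4}/a$. Combined with \eqref{eq:tail} for
$R=T^{\kappa/4}$, this yields $\|M^s\|_{L^2(s,\infty)}\le CT^{-\kappa^2/8}/a$. By
\eqref{eq:plancherel} and \eqref{eq:restart},
\[
  |q(t)|\le K|E[q^s](t)|+K|M^s(t)|\le Ca^{-2}T^{-\kappa^2/8}\le Ca^2 .
\]
The constant does not depend on $t$ or $a$. Thus $a\le Ca^2$, which is impossible
for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We may assume $K\epsilon\le a_0$. If the bound on $\sup|\eta|$ fails for every
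$\delta$, there are data $f^k_{in}\to f_{hom}$ and first times $t_k$ at which
$|\eta_k|=\epsilon$. By \eqref{eq:forcing},
$|\eta_k(t)|\le\|f^k_{in}-f_{hom}\|_{L^1}+K\int_0^t|\eta_k|$, so $t_k\to\infty$.
Lemma~\ref{lem:compact} gives a complete orbit with $|q|\le K\epsilon$ on
$(-\infty,0]$ and $|q(0)|=K\epsilon$, contradicting Lemma~\ref{lem:liouville}.

Hence $\sup|\eta|\le\epsilon$ for small $\delta$. Every limit orbit of such a
solution vanishes by Lemma~\ref{lem:liouville}, and Lemma~\ref{lem:compact} gives
$\eta(t)\to0$ and $f(t)\rightharpoonup f_{hom}$.

For \eqref{eq:rate} let $W(t)=(1+t_+)^b$ and $\xi\ge0$. The operator $e^{-\xi A}$
shifts every component to the right by at most $\xi$, and $e^{-\xi B_q}$ is unitary
at each time. The Trotter formula therefore gives
$\|We^{-\xi L_q}v\|\le\|W(\cdot+\xi)v\|$, and the same for translates of $W$. With
Duhamel's formula,
\[
  \|W(e^{-\xi L_q}-e^{-\xi A})v\|\le\min(2,\xi\|q\|_\infty)\,(1+\xi)^b\,\|Wv\| .
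\]
Take $q=K\eta\one_{[0,t_1]}$. Letting $y\to0$ in \eqref{eq:response} gives
$E[q]=\frac12\int_0^\infty\hat g(\xi)[e^{-\xi L_q}q\mathbf e]_1\dd\xi$. By
\eqref{eq:forcing} and dominated convergence, in $L^2(0,t_1)$,
\[
  \bigl\|W(\eta-\tfrac K2\hat g*\eta)\bigr\|\le\|WF\|+o(1)\|W\eta\|\qquad(\epsilon\to0),
\]
uniformly in $t_1$, where $*$ is convolution on $\R^+$. By Gel'fand's theorem, as
stated in \cite[Theorem~3]{D16}, condition \eqref{eq:penrose} implies that the
resolvent kernel of this Volterra equation is integrable against $W$. So
$\|W\eta\|\le C\|WF\|$ for small $\epsilon$. Finally, Lemma~\ref{lem:energy} with
$h=f_{in}-f_{hom}$, integrated in $R$ against $\delta_0+(W^2)'\dd R$, gives
$\|WF\|^2\le I_b$.
\end{proof}

\section{Failure of damping below the threshold}\label{sec:counter}

By \eqref{eq:S}, a partially locked state exists as soon as a semicircle average
of $1-KG$ vanishes. This can happen although $1-KG$ has no zero.

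\begin{lemma}\label{lem:example}
There are $K$ and $g$, with the regularity stated in Theorem~\ref{thm:counter} and
satisfying \eqref{eq:penrose}, such that $S(a)=a/K$ for a sequence of positive
$a\to0$. Moreover, $\inf_{|\omega|\ge a}\omega^2g(\omega)>0$ for every $a>0$.
\end{lemma}
\begin{proof}
Let $h(z)=5z/(1+\epsilon z+\epsilon^2z^2)$. In $\Re z\ge0$ we have
$\Re(1/h)\ge\epsilon/5$, and therefore
\[
  \Re h\ge\tfrac\epsilon5|h|^2,\qquad |h|+|zh'|\le C_\epsilon\min(|z|,|z|^{-1}).
\]
As $\epsilon\to0$, the real number $\int e^{-h(ix)}\varsigma(\mathrm dx)$ tends to
$\frac25J_1(5)$. This is negative, since $5$ lies between the first two positive
zeros $3.83\ldots$ and $7.01\ldots$ of the Bessel function $J_1$. Fix $\epsilon$ for
which the integral is negative.

For $\Lambda\ge2$ put $H(z)=\sum_{k\ge0}h(\Lambda^kz)$. Then $H$ is bounded,
$\Re H\ge\Re h$, and $|H'|\le C\min(|z|^{-1},|z|^{-2})$. At infinity
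$H=c_0/z+O(|z|^{-2})$ with $c_0>0$. Define
\[
  K=2c_0,\qquad G=(1-e^{-H})/K,\qquad g(\omega)=\tfrac2\pi\Re G(i\omega).
\]
The function $g$ is even, bounded, smooth away from $0$ and $O(\omega^{-2})$. It
satisfies $g\ge\frac2{\pi K}(1-e^{-\Re h(i\omega)})$, which gives the lower bound.
Formula \eqref{eq:G} holds, because its two sides have the same real part and
vanish as $z\to+\infty$. From $zG\to\frac12$ we get $\int g=1$. Condition
\eqref{eq:penrose} holds since $1-KG=e^{-H}$. The bound on $H'$ gives
$\|g(\cdot+x)-g\|_{L^1}\le C|x|\log(1/|x|)$ for small $x$, so that $g\in\W^{n,1}$ for all
$n<1$.

By \eqref{eq:S}, $1-KS(a)/a=\int e^{-H(iax)}\varsigma(\mathrm dx)$, a real continuous
function of $a>0$. Fix $x\ne0$ and let $\Lambda\to\infty$. Uniformly in the integer
$j\ge0$, we have $H(i\Lambda^{-j}x)\to h(ix)$ and $H(i\Lambda^{-j-1/2}x)\to0$. Since
$|e^{-H}|\le1$, for large $\Lambda$ the integral is negative at every
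$a=\Lambda^{-j}$ and positive at every $a=\Lambda^{-j-1/2}$.
\end{proof}

The states $\varrho_a$ have no density. We spread out their locked oscillators and
cancel the resulting error with the drifting ones.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $g$, $K$ and $a$ from Lemma~\ref{lem:example}. Constants may depend on $a$. We
look for $f_{in}\in X_g$ whose transport by $\dot\theta=\omega-a\sin\theta$ has order
parameter $S(a)=a/K$ for all $t\ge0$. The transported density then solves
\eqref{eq:kuramoto}.

For $|\omega|<a$ let $\mu=\sqrt{a^2-\omega^2}$ and $\theta_\omega=\arcsin(\omega/a)$,
so that $\beta_a=e^{i\theta_\omega}$. Distribute $\theta$ uniformly on the arc
$|\theta-\theta_\omega|\le\gamma\mu^4$, with $\gamma>0$ small. On this arc
$a\cos\theta\ge\mu/2$, whence $|\theta(t)-\theta_\omega|\le\gamma\mu^4e^{-\mu t/2}$. The
error
\[
  e(t)=\int_{|\omega|<a}\bigl(e^{i\theta(t)}-\beta_a\bigr)f_{in}\dd\theta\dd\omega
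\]
and its first two derivatives are therefore bounded by $C\gamma(1+t)^{-4}$. Extend
$e$ to a $C^2$ function vanishing for $t\le-1$, with $C^2$ norm $O(\gamma)$ and
$\int e\dd t=\int te\dd t=0$. Then
\[
  e(t)=\int_\R\check e(\sigma)e^{i\sigma t}\dd\sigma,\qquad
  |\check e(\sigma)|\le C\gamma\min(\sigma^2,\sigma^{-2}).
\]

For $|\omega|>a$ let $\sigma=\operatorname{sgn}(\omega)\sqrt{\omega^2-a^2}$, which
ranges over $\R\setminus\{0\}$. Here $\beta=\beta_a(\omega)$ is a fixed point of
\eqref{eq:riccati} with $1-|\beta|^2=2|\sigma|/(|\omega|+|\sigma|)$. The variable
$\Omega=(e^{i\theta}-\beta)/(1-\bar\beta e^{i\theta})$ rotates with angular velocity
$\sigma$ and is uniformly distributed under $\PP_\beta$. Give $\theta$ the law
$(1+2\Re(c\bar\Omega))\PP_\beta$. Since
$e^{i\theta}=\beta+(1-|\beta|^2)\Omega+\cdots$ as a power series in $\Omega$, the mean
of $e^{i\theta(t)}$ is $\beta+(1-|\beta|^2)ce^{i\sigma t}$. We choose
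\[
  c(\omega)=-\frac{\check e(\sigma)}{g(\omega)(1-|\beta|^2)}\,\frac\omega\sigma .
\]
Then $|c|\le C\omega^4\sigma^{-2}|\check e(\sigma)|\le C\gamma$, so the law is
positive for small $\gamma$. As $\mathrm d\sigma=(\omega/\sigma)\dd\omega$, the total
order parameter is $S(a)+e(t)-e(t)$, as required. Finally,
\[
  \|f_{in}-f_{hom}\|_{L^1}\le\int g\,\|\PP_{\beta_a}-\PP_0\|_{TV}\dd\omega+C\gamma .
\]
This is as small as we wish if first $a$ and then $\gamma$ is chosen small.
\end{proof}

\section{Amplitude equation}\label{sec:bifurcation}

Let $g$ be as in Theorem~\ref{thm:amplitude}. Write $g=g^{(1)}+g^{(2)}$, where
$g^{(1)}\in C_c^2$ and $g^{(2)}$ vanishes near $0$. Then $\xi\hat g^{(1)}$ is
integrable. The function $G$ is continuous in $\Re z\ge0$, vanishes at infinity, and
is $C^1$ near $0$. So $Q(z)=(G(0)-G(z))/z$ is continuous in $\Re z\ge0$ and vanishes
at infinity, with $Q(0)=c_1$.

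For $q\in L^\infty(\R)$ put $p(t)=\int_{-\infty}^te^{s-t}q(s)\dd s$, so that
$\dot p=q-p$. We compare the oscillators with the state $\varrho_{p(t)}$.

\begin{lemma}\label{lem:adiabatic}
If $|q|\le a$ and $\dot p\in L^2(\R)$, then
\[
  \bigl\|E[q]-S(p)-(G-Q)(\partial_t)\dot p\bigr\|_{L^2}\le o(1)\,\|\dot p\|_{L^2},
\]
where $o(1)$ tends to $0$ with $a$, uniformly in $q$.
\end{lemma}
\begin{proof}
Let $\Re\lambda>0$ and $\phi_p(\theta)=\frac12(\bar pe^{i\theta}-pe^{-i\theta})$, which
takes values in $i[-a,a]$. We have the factorisation
\[
  \lambda+\phi_p=\tfrac12\bigl(\lambda+\sqrt{\lambda^2+|p|^2}\bigr)
  (1-\beta_pe^{-i\theta})(1+\beta_{\bar p}\,e^{i\theta}).
\]
Denote by $\Pi h$ the sequence $(\frac1{2\pi}\int e^{il\theta}h\dd\theta)_{l\ge1}$.
Then $\Pi\log(\lambda+\phi_p)=(-\beta_p^l/l)_l$. Differentiating the logarithm in
$\theta$ and in $t$, we find for $\zeta_p=(\beta_{p(t)}^l)_l$ that
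\[
  \zeta_p=\Pi\frac{\Re(\bar pe^{i\theta})}{\lambda+\phi_p},\qquad
  -A\zeta_p=\Pi\frac{\phi_{\dot p}}{\lambda+\phi_p}.
\]
Subtract the identity $(B_p+\lambda)\zeta_p=\frac12p\mathbf e$ from
\eqref{eq:resolvent}. Using $\Pi\phi_{\dot p}=-\frac12\dot p\mathbf e$, we get
\begin{equation}\label{eq:residual}
  (L_q+\lambda)(\zeta-\zeta_p)=\tfrac12\dot p\mathbf e-A\zeta_p-B_{\dot p}\zeta_p
  =\tfrac12(1-\lambda^{-1})\dot p\mathbf e+\mathcal R[(\lambda+\cdot)^{-1}],
\end{equation}
where, for a continuous function $\varphi$ on $i[-a,a]$,
\[
  \mathcal R[\varphi]=\Pi\bigl[\phi_{\dot p}\,(\varphi(\phi_p)-\varphi(0))\bigr]
  -B_{\dot p}\,\Pi\bigl[\Re(\bar pe^{i\theta})\varphi(\phi_p)\bigr].
\]
The map $\mathcal R$ is linear and independent of $\lambda$. By Bessel's inequality,
\begin{equation}\label{eq:R}
  \|\mathcal R[\varphi]\|_\HH\le\bigl(\sup|\varphi-\varphi(0)|+a\sup|\varphi|\bigr)\|\dot p\|_{L^2}.
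\end{equation}

By \eqref{eq:balance} we may invert $L_q+\lambda$ in \eqref{eq:residual}. Set
$\lambda=y-i\omega$, integrate against $g(\omega)\dd\omega$, and let $y\to0$. The first
component of the left side converges pointwise to $E[q]-S(p)$. The first term on
the right converges in $\HH$ to $(G-Q)(L_q)\dot p\mathbf e$, because
$G(z+y)-(G(y)-G(z+y))/z$ converges to $G-Q$ uniformly on $i\R$. By
\eqref{eq:continuity}, $L_q$ may be replaced by $A$ in this limit. By Fatou's lemma it
remains to show that
\[
  \int g(\omega)\,(L_q+\lambda)^{-1}\mathcal R[(\lambda+\cdot)^{-1}]\dd\omega
\]
has norm $o(1)\|\dot p\|_{L^2}$, uniformly in $y$. The contribution of $g^{(1)}$ is
\[
  \int_0^\infty\!\!\int_0^\infty\hat g^{(1)}(\xi+\sigma)e^{-y(\xi+\sigma)}
  e^{-\xi L_q}\mathcal R[e^{-\sigma\,\cdot}]\dd\xi\dd\sigma .
\]
By \eqref{eq:R} its norm is at most
$\|\dot p\|_{L^2}\int_0^\infty\xi|\hat g^{(1)}(\xi)|(\min(2,a\xi)+a)\dd\xi$, and this
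integral tends to $0$ with $a$. On the support of $g^{(2)}$ we expand
$(\lambda+\cdot)^{-1}$ in a geometric series, which gives
\[
  \sum_{k\ge0}G_k(L_q)\,\mathcal R[(-\,\cdot)^k],\qquad
  G_k(z)=\int\frac{g^{(2)}(\omega)\lambda^{-k-1}}{z+\lambda}\dd\omega .
\]
The H\"older and $L^1$ norms of $g^{(2)}\lambda^{-k-1}$ are at most $C^{k+1}$. Hence so
is the supremum of its Cauchy integral $G_k$, with a larger $C$. By \eqref{eq:R} the
sum has norm $O(a)\|\dot p\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:amplitude}
For every $\epsilon>0$ there are $\delta,C>0$ with the following property. Let
$|K-K_c|\le\delta$ and $|q|\le\delta$ on $(-\infty,t_1]$. Suppose that $\dot p$ and
$F:=q/K-E[q]$ belong to $L^2(-\infty,t_1)$. Then so does $Y:=S(p)-p/K$, and in this
space
\[
  \|c_1\dot p-Y\|\le\epsilon\|\dot p\|+C\|F\| .
\]
\end{lemma}
\begin{proof}
Continue $q$ after $t_1$ by the constant $p(t_1)$, so that $\dot p=0$ there. Since
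$q=p+\dot p$ and $1/K_c-G=zQ$, Lemma~\ref{lem:adiabatic} gives on $(-\infty,t_1)$
\[
  m(\partial_t)\dot p=Y+F+F',\qquad m(z)=(1+z)Q(z),\qquad\|F'\|\le o(1)\|\dot p\|,
\]
where $o(1)\to0$ as $\delta\to0$. In particular $\|Y\|\le C\|\dot p\|+\|F\|$. By
hypothesis $m$ has no zero in $\Re z\ge0$, and it tends to $1/K_c$ at infinity. So
$\varphi=c_1/m-1$ is bounded and holomorphic, and continuous at $0$ with
$\varphi(0)=0$. For any $\gamma>0$,
\[
  c_1\dot p-Y=\frac{\gamma\varphi}{\gamma+z}(\partial_t)\,Y
  +\frac{\varphi}{\gamma+z}(\partial_t)\,\dot Y+\frac{c_1}m(\partial_t)(F+F').
\]
The first multiplier is uniformly small for small $\gamma$. By \eqref{eq:S},
$|\dot Y|\le o(1)|\dot p|$. Choose first $\gamma$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplitude}]
Apply Lemma~\ref{lem:amplitude} to $q=K\eta\one_{t\ge0}$ and $t_1=T$. Then $F$ is given
by \eqref{eq:forcing}, and $\|F\|^2\le I_0$ by Lemma~\ref{lem:energy}.
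\end{proof}

\subsection{Global bifurcation analysis}
Let $g$ be as in Theorem~\ref{thm:global}. It has bounded variation, so it is
admissible. We have $\Re G(z)<G(0)=1/K_c$ for $z\ne0$, and
$c_1=\frac12\int(g(0)-g(\omega))\omega^{-2}\dd\omega>0$. The preceding lemmas thus
apply, and we fix $\delta$ from Lemma~\ref{lem:amplitude} for $\epsilon=c_1/2$.

By \eqref{eq:S}, $S(a)/a=\int_{-1}^1g(ax)\sqrt{1-x^2}\dd x$, which decreases strictly
from $1/K_c$ to $0$. Hence $a_K$ is well defined, and we put $a_{K_c}=0$. The
potential
\[
  V(p)=\int_0^{|p|}\bigl(a/K-S(a)\bigr)\dd a
\]
is minimal exactly on $|p|=a_K$, and $\frac{\mathrm d}{\mathrm dt}V(p)=-\Re(\bar Y\dot p)$.

\begin{lemma}\label{lem:orbits}
There is $K_1>K_c$ such that, for $K_c<K\le K_1$, every complete orbit either is a
constant of modulus $0$ or $a_K$, or satisfies $q(t)\to0$ as $t\to-\infty$ and
$|q(t)|\to a_K$ as $t\to\infty$.
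\end{lemma}
\begin{proof}
\emph{Small orbits.} Let $K_c\le K\le K_c+\delta$, and let $q$ be a complete orbit with
$|q|\le\delta$ on $(-\infty,t_1]$. Apply Lemma~\ref{lem:amplitude} to $q^s$, for which
$F=M^s\one_{t\ge s}$, and call its amplitude $p^s$. Taking the scalar product with
$\dot p^s$ and using \eqref{eq:tail}, we get
\[
  V(p^s(t_1))+\tfrac{c_1}2\|\dot p^s\|^2\le C\|\dot p^s\| .
\]
So $\dot p^s$ is bounded in $L^2(-\infty,t_1)$, uniformly in $s$ and $t_1$. Letting
$s\to-\infty$ gives the same bound for $\dot p$. We can now apply
Lemma~\ref{lem:amplitude} to $q$ itself, with $F=0$. The functions $Y$ and
$\dot p=q-p$ are square integrable and uniformly continuous, so they vanish at
$-\infty$. Thus $|p|$ and $|q|$ have a common limit $a_-\in\{0,a_K\}$ at $-\infty$, and
\begin{equation}\label{eq:lyapunov}
  V(p(t_1))+\frac{c_1}2\int_{-\infty}^{t_1}|\dot p|^2\dd t\le V(a_-).
\end{equation}
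For $K=K_c$ this forces $q=0$ on $(-\infty,t_1]$. If $K>K_c$ and $|q|\le\delta$ on
$\R$, there is also a limit $a_+\in\{0,a_K\}$ at $+\infty$. By \eqref{eq:lyapunov},
either $q$ is constant or $V(a_+)<V(a_-)$, which is the stated alternative.

\emph{The critical coupling.} We show that every complete orbit $q$ for $K=K_c$
vanishes. Let $\tilde q=q\one_{[s,s+T]}$, and let $\mu$ be the spectral measure of
$-iL_{\tilde q}$ for the vector $\tilde q\mathbf e$. Since
$\Re G(ix)=\frac\pi2g(x)$, the limit $y\to0$ in \eqref{eq:response} and the bound
\eqref{eq:tail} give
\[
  \frac\pi2\int(g(0)-g)\dd\mu=\Re\int_s^{s+T}\bar q\,M^s\dd t\le C\sqrt T .
\]
On the other hand, \eqref{eq:resolvent} with $\lambda=y>0$ gives
\[
  \int\frac{y}{y^2+x^2}\,\mu(\mathrm dx)=2\Re\int_s^{s+T}\bar q\,Z^{\tilde q}(t,iy)\dd t\le2K_cT .
\]
Using the first bound for $|x|>y$ and the second for $|x|\le y$, we get
$\|\tilde q\|_{L^2}^2=\mu(\R)\le C_y\sqrt T+4K_cyT$. As $y$ is arbitrary,
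$\int_s^{s+T}|q|^2=o(T)$ uniformly in $s$.

Suppose that $|q(t_0)|\ge\gamma$ for some $t_0$ and $0<\gamma\le\delta$. By uniform
continuity, $|q|<\gamma$ on arbitrarily long intervals before $t_0$. So there are
times $t_k$ with $|q(t_k)|=\gamma$ and $|q|\le\gamma$ on $[t_k-k,t_k]$. A limit of
$q(t_k+\cdot)$ contradicts the first step.

\emph{Conclusion.} Translates of complete orbits are complete orbits. By
Lemma~\ref{lem:compact} and the second step, all complete orbits therefore satisfy
$\|q\|_\infty\le\delta$ when $K$ is close to $K_c$, and the first step applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $K_c<K\le K_1$. We first show that if $f^k_{in}\to f_{in}$, $s_k\to\infty$ and
$q_k(s_k)\not\to0$, then
\begin{equation}\label{eq:trap}
  \liminf_{k\to\infty}\,\limsup_{t\to\infty}\,\bigl||q_k(t)|-a_K\bigr|=0 .
\end{equation}
Along a subsequence, $q_k(s_k+\cdot)$ converges to a non-zero complete orbit, whose
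modulus tends to $a_K$ at $+\infty$. Given $0<\gamma<a_K$, we thus have
$||q_k|-a_K|<\gamma$ on intervals whose lengths tend to infinity. Suppose that for
infinitely many $k$ there is a first later time $t_k$ with equality. A limit of
$q_k(t_k+\cdot)$ is then a complete orbit with $||q|-a_K|\le\gamma$ for $t\le0$ and
equality at $0$. Lemma~\ref{lem:orbits} excludes this, and \eqref{eq:trap} follows.

\emph{The alternative.} For a constant sequence, \eqref{eq:trap} says that $|q(t)|$
tends to $0$ or to $a_K$. All limit orbits are then constants by
Lemma~\ref{lem:orbits}, and Lemma~\ref{lem:compact} gives the weak convergence.

\emph{Openness.} Let $\mathcal D$ be the set of data with $\eta\to0$. By
\eqref{eq:trap},
\begin{equation}\label{eq:uniform}
  \mathcal D\ni f^k_{in}\to f_{in}\ \text{ and }\ s_k\to\infty
  \quad\Longrightarrow\quad q_k(s_k)\to0 .
\end{equation}
By continuous dependence we can let $s_k\to\infty$ so slowly that
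$q_k(s_k)-q(s_k)\to0$. Hence $f_{in}\in\mathcal D$, and $\mathcal D$ is closed.

\emph{Density.} Suppose that $f_{in}$ is an interior point of $\mathcal D$. Put
$f_*=(1+\cos\theta)f_{hom}$, and let $f^k$ be the solution with
$f^k(k)=(1-\gamma_k)f(k)+\gamma_kf_*$. If the $\gamma_k>0$ are small enough, the data
$f^k(0)$ lie in $\mathcal D$ and converge to $f_{in}$. By \eqref{eq:uniform},
$\epsilon_k:=\sup_{t\ge k}|q_k(t)|\to0$.

Let $d_k(t)=(\eta_k-\eta)(k+t)/\gamma_k$, which is bounded for each $k$, and write
$\Psi_{t,\tau}=\Phi^{q_k}_{k+t,k+\tau}(\omega,e^{i\theta})$. Differentiating
$\int_\Gamma\Psi_{t,\tau}f(k+\tau)$ in $\tau$ gives
\[
  d_k(t)=\int_\Gamma\Psi_{t,0}\,(f_*-f(k))
  +K\int_0^t\!\!\int_\Gamma\partial_\theta\Psi_{t,\tau}\,
  \Im\bigl(d_k(\tau)e^{-i\theta}\bigr)f(k+\tau)\dd\tau .
\]
We have $|\partial_\theta\Psi_{t,\tau}|\le e^{\epsilon_k(t-\tau)}$. Moreover,
$\Psi_{t,\tau}\to e^{i\theta+i\omega(t-\tau)}$ in $C^1(\T)$, uniformly in $\omega$ and
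for bounded $t-\tau$, while $f(k+\tau)\rightharpoonup f_{hom}$ uniformly in
$\tau\ge0$. So the first term converges boundedly to $\frac12\hat g(t)$. The
real-linear kernel in the second converges to $\frac K2\hat g(t-\tau)$, uniformly for
bounded $t-\tau$. For fixed $\nu>0$, Young's inequality in
$L^2(\R^+,e^{-2\nu t}\dd t)$ then gives
\begin{equation}\label{eq:unstable}
  \bigl\|d_k-\tfrac K2\hat g*d_k-\tfrac12\hat g\bigr\|\le o(1)\,(1+\|d_k\|).
\end{equation}
Since $KG(0)>1$, there is $z_*>0$ with $KG(z_*)=1$. Choose $\nu\in(0,z_*)$ such that
$1-KG$ has no zero on $\Re z=\nu$. Plancherel's theorem and \eqref{eq:unstable} show
that $\|d_k\|$ is bounded. Taking the Laplace transform at $z_*$ of the function in
\eqref{eq:unstable} now gives $G(z_*)=o(1)$, contradicting $G(z_*)=1/K$.
\end{proof}

\end{document}
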